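\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[bmargin=25mm,tmargin=25mm,lmargin=35mm,rmargin=35mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.4ex}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Run}{\operatorname{Run}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{definition}[thm]{Definition}

\title{\textbf{Bottomless Rectangles and Horizontal Strips:\\ A Short Proof with Stacks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 Chekan and Ueckerdt constructed, for every $m$, a finite planar point set in which every $2$-coloring leaves some bottomless rectangle or horizontal strip with exactly $m$ points, all of one color.
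 We give a shorter proof by means of a different construction.
 The points record a fixed sequence of pushes and pops on $m$ stacks, their coordinates are given by one formula, and the coloring argument is a lexicographic count.
 The same construction yields the theorem of Chen, Pach, Szegedy, and Tardos on axis-aligned rectangles for any number of colors.
\end{abstract}

\section{Introduction}

Let $V \subset \RR^2$ be finite and let $\CR$ be a family of subsets of the plane, called \emph{ranges}.
A range $R$ \emph{captures} the set $V \cap R$, and $\HH(V,\CR,m)$ denotes the hypergraph on $V$ whose hyperedges are the captured sets of size $m$.
A $k$-coloring of the vertices is \emph{polychromatic} if all $k$ colors appear in each hyperedge.
For $k=2$ this just says that no hyperedge is monochromatic.
The basic problem of the area is the following.

\begin{quest}\label{quest:main}
 For a range family $\CR$ and a number $k$ of colors, is there an $m$ such that $\HH(V,\CR,m)$ has a polychromatic $k$-coloring for all finite $V$?
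\end{quest}

We write $m(k)$ for the least such $m$, and $m(k)=\infty$ if there is none.
This note concerns the family $\CR_{\rm BL}$ of \emph{bottomless rectangles} $[x_1,x_2] \times (-\infty,y]$, the family $\CR_{\rm HS}$ of \emph{horizontal strips} $\RR \times [y_1,y_2]$, and their union.

\subsection{Related Work}

A broad account of Question~\ref{quest:main} is given in the survey~\cite{Survey}.
For each of our two families on its own, the answer is positive.
\begin{itemize}
 \item For $\CR_{\rm HS}$, coloring the points cyclically from bottom to top gives $m(k)=k$.
 \item For $\CR_{\rm BL}$, Asinowski et al.~\cite{Asinowski} proved $m(k) \leq 3k-2$, treating the $y$-axis as time.
\end{itemize}
The negative results closest to this note are the following.
\begin{itemize}
 \item Pach, Tardos, and T\'oth~\cite{PTT} obtained $m(2)=\infty$ for strips of arbitrary directions.
 They used the \emph{$m$-ary tree hypergraph}, whose hyperedges are the sibling sets and the root-to-leaf paths of a complete $m$-ary tree.
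 \item Chen, Pach, Szegedy, and Tardos~\cite{CPST} showed by a probabilistic argument that, for axis-aligned rectangles, monochromatic hyperedges of size $m$ cannot be avoided with any fixed number of colors.
 \item Chekan and Ueckerdt~\cite{CU} showed by an explicit construction that for two colors, bottomless rectangles and horizontal strips already suffice. This is Theorem~\ref{thm:main} below.
 \item Dam\'asdi~\cite{Damasdi} generalized the construction of~\cite{CU} to an explicit proof of the result of~\cite{CPST} for any number of colors.
\end{itemize}

\begin{thm}[Chekan and Ueckerdt~\cite{CU}]\label{thm:main}
 For every $m \geq 1$ there is an explicit finite set $V \subset \RR^2$ in general position such that $\HH(V,\CR_{\rm BL} \cup \CR_{\rm HS},m)$ has no polychromatic $2$-coloring.
 Consequently, $\CR_{\rm BL} \cup \CR_{\rm HS}$ has $m(k)=\infty$ for all $k \geq 2$.
\end{thm}

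The proofs of Theorem~\ref{thm:main} known to us~\cite{CU,Damasdi} build a forest of $m^m$ trees, divided into ordered stages of shrinking size.
Each stage receives one child stage for every member of a large family of its subsets.
The forest is then drawn stage by stage, using ever thinner strips and small shifts, and one has to verify that no later point enters the rectangle of a path.

\subsection{Our Results}

In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} from scratch, with no stages, families of subsets, or perturbations.
The hypergraph is produced by a two-line recursion on $m$ stacks.
The coordinates of a vertex are read off from its stack and the times at which it is pushed and popped, so that checking a rectangle amounts to rewriting three inequalities.
In Section~\ref{sec:colors} we deduce the result of~\cite{CPST} for any number of colors.

We keep the overall plan of~\cite{CU}: horizontal strips force red points, the construction branches in advance over their possible positions, and red points accumulate in a bottomless rectangle.
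Our recursion tree and its sibling sets are as in~\cite{PTT}, time is used as in~\cite{Asinowski}, and encoding nested objects by their entry and exit times is a standard device.
The new ingredient is the measure of progress.
The earlier proofs extend many red paths at once and discard all other trees, which is why they branch over subsets.
We extend the red run on just one stack, restore the stacks before it, and allow those after it to be spoiled.
This is still progress in the lexicographic order.

\paragraph{Assumptions and Notation.}
As in~\cite{CU}, \emph{general position} means that each of $x$, $y$, and $x+y$ takes distinct values on the points.
To \emph{realize} a hypergraph with $\CR$ is to place its vertices in the plane so that each hyperedge is captured by a range in $\CR$.
Other sets may be captured as well.
A \emph{push} puts an element on top of a stack, and a \emph{pop} removes the top element.

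\section{Bottomless Rectangles and Horizontal Strips}\label{sec:main}

\begin{definition}\label{def:stacks}
 Fix $m \geq 1$ and take $m$ stacks, numbered $1,\dots,m$.
 The procedure $\Run(0)$ does nothing, and for $d \geq 1$ the procedure $\Run(d)$ has two steps.
 \begin{enumerate}[(1)]
  \item Push a new vertex on each stack. These vertices form the \emph{row} of this call.
  \item For $i=1,\dots,m$: call $\Run(d-1)$, and then pop stack $i$.
 \end{enumerate}
 Execute $\Run(m^m)$, starting with empty stacks.
 The $m$-uniform hypergraph $\GG_m$ consists of all vertices pushed during the execution.
 Its hyperedges are the rows and the \emph{tops}, where a top is the set of the $m$ uppermost vertices of some stack at some moment when that stack holds at least $m$ vertices.
\end{definition}

For example, let $m=2$ and write $+_i$ and $-_i$ for a push and a pop on stack $i$.
Then $\Run(2)$ is the sequence
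\[
 {+_1}\;{+_2}\;\;({+_1}\;{+_2}\;{-_1}\;{-_2})\;\;{-_1}\;\;({+_1}\;{+_2}\;{-_1}\;{-_2})\;\;{-_2}.
\]
By induction on $d$, every call of $\Run(d)$ leaves the stacks as it found them, the pops in step~(2) removing precisely its own row.
So each vertex is pushed once and popped once, and the following holds.
\begin{itemize}
 \item[$(*)$] When the $i$-th subcall of a call $C$ starts, stacks $1,\dots,i-1$ are as they were at the start of $C$. Stack $i$ is as it was at the start of $C$, with one vertex from the row of $C$ added on top.
\end{itemize}

\begin{thm}\label{thm:coloring}
 If some vertices of $\GG_m$ are colored red and every row has a red vertex, then some top is entirely red.
 In particular, $\GG_m$ has no polychromatic $2$-coloring.
\end{thm}

\begin{proof}
 Suppose that no top is entirely red.
 For a call $C$, let $r_i$ be the number of consecutive red vertices at the upper end of stack $i$ when $C$ starts.
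 Then $r(C) = (r_1,\dots,r_m)$ lies in $\{0,\dots,m-1\}^m$.

 Let $C$ be a call of $\Run(d)$ with $d \geq 1$.
 Its row has a red vertex, say on stack $i$.
 By $(*)$, passing from $C$ to its $i$-th subcall keeps $r_1,\dots,r_{i-1}$ and increases $r_i$ by one, so it increases $r$ lexicographically.
 Descending in this way from $\Run(m^m)$ to $\Run(0)$, we find $m^m+1$ distinct vectors in a set of size $m^m$, a contradiction.
\end{proof}

\begin{thm}\label{thm:realization}
 The hypergraph $\GG_m$ can be realized so that the rows are captured by horizontal strips and the tops by bottomless rectangles.
\end{thm}

\begin{proof}
 Number all pushes and pops $1,\dots,T$ in order of execution.
 If the vertex $v$ is pushed on stack $s(v)$ at time $a(v)$ and popped at time $b(v)$, place it at
 \[
  \bigl(\, s(v)\,T + b(v),\ a(v) \,\bigr).
 \]
 Thus the vertices of stack $i$ are exactly those with $iT < x \leq (i+1)T$.

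 The vertices of a row are pushed at consecutive times, so a horizontal strip captures the row.
 Now let $E$ be the top of stack $i$ just after time $t$, and let $u$ be the vertex of $E$ that is deepest in the stack.
 At this moment the stack holds the vertices $v$ with $s(v)=i$ and $a(v) \leq t < b(v)$, and those above $u$ are exactly the ones that will be popped before $u$.
 Hence
 \[
  E = \{\, v \mid s(v)=i,\ \ t < b(v) \leq b(u),\ \ a(v) \leq t \,\},
 \]
 which is the set captured by $[\,iT+t+1,\ iT+b(u)\,] \times (-\infty,t\,]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Combine Theorems~\ref{thm:coloring} and~\ref{thm:realization}.
 The points have distinct integer $x$-coordinates and distinct $y$-coordinates in $\{1,\dots,T\}$, so multiplying all $x$-coordinates by $T$ makes the sums $x+y$ distinct as well.
 For $k \geq 2$, merging colors would turn a polychromatic $k$-coloring into a polychromatic $2$-coloring.
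\end{proof}

\section{Axis-Aligned Rectangles and More Colors}\label{sec:colors}

The proofs above do not depend on the order of the pushes within a row.
They also work with any number $n$ of stacks, with tops still of size $m$: the vectors $r(C)$ then lie in $\{0,\dots,m-1\}^n$, and we execute $\Run(m^n)$.
This freedom lets us give the rows any prescribed shape.
Following an idea of Dam\'asdi~\cite{Damasdi}, we make each of them a copy of the construction for one color fewer.

\begin{cor}[Chen et al.~\cite{CPST}; explicit version by Dam\'asdi~\cite{Damasdi}]
 For all $c,m \geq 1$ there is an explicit finite set $V \subset \RR^2$, with distinct $x$-coordinates and distinct $y$-coordinates, such that under every $c$-coloring of $V$ some axis-aligned rectangle captures a monochromatic set of size $m$.
\end{cor}

\begin{proof}
 For $c=1$ take $m$ points on a diagonal line.
 For $c \geq 2$, let $P$ be the set for $c-1$ colors, with points $p_1,\dots,p_n$ from left to right.
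 Execute $\Run(m^n)$ on $n$ stacks, where step~(1) serves stack $i$ before stack $j$ whenever $p_i$ lies below $p_j$.
 Let $V$ be the point set given by the formula in the proof of Theorem~\ref{thm:realization}.
 Each row has the same horizontal and vertical order as $P$, and is captured by a horizontal strip.
 So if a rectangle captures a subset of $P$, then the corresponding subset of any row is captured in $V$ by its bounding box.

 Consider a $c$-coloring of $V$ and call one of the colors red.
 If some row has no red point, it uses at most $c-1$ colors and we are done by induction.
 Otherwise some top is entirely red, by the proof of Theorem~\ref{thm:coloring}.
 Its bottomless rectangle, cut off at $y=0$, is the required rectangle.
\end{proof}

\section*{Conclusions}

The rectangles in our proof of Theorem~\ref{thm:main} lie in only $m$ vertical slabs, one for each stack, compared with one slab for each of the $m^m$ trees in~\cite{CU}.
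The number of points is not improved: $\GG_m$ has $m+m^2+\dots+m^{m^m}$ vertices, which is doubly exponential, as is the size of the construction in~\cite{CU}.
We do not know whether Theorem~\ref{thm:main} holds with point sets of singly exponential size.

\end{document}
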